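# The Lie overalgebra in the restriction of unitary representations from GL(n+1) to GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin expressed two generators of $\mathfrak{gl}(n+1)$ as differential-difference operators in the $\mathrm{GL}(n,\mathbb C)$-decomposition of a finite-dimensional representation. He conjectured that the same formulas hold for the unitary principal series. We prove this conjecture, with all generators and with the Plancherel measure. We then solve the same problem for every irreducible unitary representation of $\mathrm{GL}(n+1,\mathbb R)$ and $\mathrm{GL}(n+1,\mathbb C)$.

## 1. Introduction

Neretin's overalgebra problem [N2, N3] asks one to decompose an irreducible unitary representation of a group $G$ under a subgroup $H$, and to write the action of the whole Lie algebra of $G$ in this decomposition. Low-rank cases were solved by Neretin and by Molchanov; see [N3].

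For $\mathrm{GL}(n+1)\supset\mathrm{GL}(n)$, the following was known.

- Neretin [N1] found $E_{1,n+1}$ and $E_{n+1,n}$ for finite-dimensional holomorphic representations. His Conjecture 5.1 extends these formulas to the unitary principal series, and he notes that the Plancherel measure remains to be found.
- Ditlevsen and Frahm [DF1] proved Bernstein–Sato identities and functional equations for the real analogue of Neretin's kernel. Ditlevsen and Labriet [DL] studied its differential residues. Li, Liu, Su and Sun [LLSS] compared the associated open-orbit integral with the Rankin–Selberg integral.
- The abstract unitary branching law follows from Kirillov's conjecture [Sa, Ba] and the Whittaker–Plancherel theorem. Ditlevsen and Frahm [DF2] made it explicit, at the level of $H$-modules, for a family containing Stein's complementary series and half of the Speh representations.
- Continuous Gelfand–Tsetlin constructions for principal series appear in [GKL, Va, An]. In [An], orthogonality is proved for $\mathfrak{gl}_3$ and $\mathfrak{gl}_4$.

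This paper has two main results.

1. **Theorem 1** extends Neretin's theorem to all generators and all complex parameters, over $\mathbb R$ and $\mathbb C$, and proves his conjecture.
2. **Theorem 2** gives the action of the overalgebra for every irreducible unitary representation. This includes complementary series, degenerate series and Speh representations.

To my knowledge, both operator formulas are new in this generality. The unitarity assertions are deduced from the known theorems stated below. The algebraic lemma in §4 is classical in substance.

## 2. Statements

### 2.1. Notation

Let $\mathbb F=\mathbb R$ or $\mathbb C$, $G_d=\mathrm{GL}(d,\mathbb F)$, $G=G_{n+1}$ and $H=G_n$. Let $N_d$ be the upper unitriangular group and $B_d$ the lower triangular group. Put $\psi(z)=e^{2\pi i\operatorname{Re}z}$ and $\kappa=\partial_z\psi(0)$. For $u\in N_d$ put $\psi(u)=\psi(\sum u_{i,i+1})$. All Haar measures are right invariant and agree with Lebesgue measure at the identity.

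We write characters of $\mathbb F^\times$ additively, as $z^{\boldsymbol\nu}$.

- Over $\mathbb C$, this means $z^\nu\bar z^{\nu^\circ}$ with $\nu-\nu^\circ\in\mathbb Z$.
- Over $\mathbb R$, it means $|z|^\nu(\operatorname{sgn}z)^\epsilon$.

A scalar $s$ added to a character stands for $|z|_{\mathbb F}^s$, where $|z|_{\mathbb C}=z\bar z$. Passing from $\boldsymbol\nu=(\boldsymbol\nu_1,\boldsymbol\nu_2,\dots)$ to $\boldsymbol\nu\pm\mathbf e_m$ multiplies the $m$-th character by $z^{\pm1}$. Put $T_m^\pm\phi(\boldsymbol\nu)=\phi(\boldsymbol\nu\pm\mathbf e_m)$.

The principal series $I(\boldsymbol\nu)$ consists of the smooth functions on $G_d$ with
$$f(bg)=\prod_i b_{ii}^{\boldsymbol\nu_i+i-(d+1)/2}f(g),\qquad b\in B_d .$$
Integration over $N_d$ pairs it with $I(-\boldsymbol\nu)$.

Over $\mathbb C$, $E_{ij}$ denotes the holomorphic generator. All formulas and proofs apply equally to the antiholomorphic generator $\bar E_{ij}$, with conjugate coordinates and the parameters $\nu^\circ$. A real matrix unit acts as $E_{ij}+\bar E_{ij}$.

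For each irreducible tempered representation of $G_k$, choose one parameter $\boldsymbol\nu$ for which it embeds in $I(\boldsymbol\nu)$, and call it $\sigma_{\boldsymbol\nu}$. Let $\Sigma_k$ be the set of chosen parameters, and $\mu_k$ the Plancherel measure of $G_k$.

Over $\mathbb C$, $\Sigma_k$ is a fundamental domain for permutations in the set of unitary parameters $\nu_j=(m_j+is_j)/2$, $\nu_j^\circ=(-m_j+is_j)/2$. With counting measure on $m\in\mathbb Z^k$, the Gelfand–Naimark measure is
$$d\mu_k=\frac{1}{4^k\pi^{k(k+1)}}\prod_{i<j}|\nu_i-\nu_j|^2\,ds_1\cdots ds_k. \tag{1}$$
Over $\mathbb R$, the coordinates are unitary characters, except that each discrete series factor of $G_2$ contributes a pair $(\nu_j,\nu_{j+1})=(is-l/2,\,is+l/2)$ with $l\ge1$ an integer.

### 2.2. The operators

Fix $1\le k\le n$ and put $r=n-k$. Let $N^{(k)}\subset N_n$ consist of the matrices $U=(u_{ij})$ whose lower right $r\times r$ block is the identity. The Zhelobenko operators on $N^{(k)}$ are
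$$R_{ij}=\partial_{ij}+\sum_{l>j}u_{jl}\partial_{il},\qquad i\le k,\quad i<j\le n .$$
For a chain $I=\{a=i_1<\dots<i_s=b\}$ put $R_I=R_{i_1i_2}\cdots R_{i_{s-1}i_s}$. Summing over all chains from $a$ to $b$, define
$$D_{ab}(t)=\sum_I\ \prod_{l\in[a,b]\setminus I}(t-\nu_l)\,R_I,\qquad D_{aa}=1 .$$
For $1\le a,m\le k$ put
$$P_{am}=\frac{D_{am}(\nu_m)}{\prod_{l\in[a,k]\setminus m}(\nu_m-\nu_l)}\quad(a\le m),\qquad 
Q_{am}=\frac{D_{ma}(\nu_m+1)}{\prod_{l\in[1,a]\setminus m}(\nu_m-\nu_l)}\quad(a\ge m).$$
Set $P_{am}=0$ for $a>m$ and $Q_{am}=0$ for $a<m$. If $k<n$, the operators $Q_{am}$ with $a>k$ are defined in (5) below.

Given functions $\alpha_m(\nu)$ and $\beta_m(\nu)$, define for $1\le i\le n$
$$F_{i,n+1}=\sum_{m=1}^k\sum_{a=1}^n\alpha_m\,u_{ai}\,P_{am}T_m^-,\qquad
F_{n+1,i}=\sum_{m=1}^k\sum_{a=1}^n\beta_m\,(U^{-1})_{ia}\,Q_{am}T_m^+ .\tag{2}$$

### 2.3. Neretin's conjecture

Here $k=n$. Let $g_i$ be the rows of $g\in G$, and $e_i$ the standard rows. Put
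$$\Phi_j=\det(g_1,\dots,g_{n+1-j},e_1,\dots,e_j),\qquad
\Psi_j=\det(g_1,\dots,g_{n-j},e_1,\dots,e_j,e_{n+1}),$$
$$K_{\boldsymbol\nu}(g)=\Phi_0^{\,n/2-\boldsymbol\lambda_1}\prod_{j=1}^n\Psi_{j-1}^{\boldsymbol\lambda_j-\boldsymbol\nu_j-1/2}\,\Phi_j^{\boldsymbol\nu_j-\boldsymbol\lambda_{j+1}-1/2}.$$
For $f$ in $\Pi=I(\boldsymbol\lambda_{n+1},\dots,\boldsymbol\lambda_1)$ define
$$Jf(U,\boldsymbol\nu)=\int_{N_{n+1}}f(Z)\,K_{\boldsymbol\nu}(ZU^{-1})\,dZ. \tag{3}$$
If $f$ is held fixed on a maximal compact subgroup, this integral extends meromorphically in $(\boldsymbol\lambda,\boldsymbol\nu)$, by the theorem on complex powers [At].

**Theorem 1.** *Let*
$$\alpha_m=\prod_{j=m+1}^{n+1}\bigl(\nu_m-\lambda_j-\tfrac12\bigr),\qquad \beta_m=-\prod_{j=1}^{m}\bigl(\nu_m-\lambda_j+\tfrac12\bigr).$$

**(a)** *Over $\mathbb R$ and $\mathbb C$, the identities $JE_{i,n+1}f=F_{i,n+1}Jf$ and $JE_{n+1,i}f=F_{n+1,i}Jf$ hold meromorphically in $(\boldsymbol\lambda,\boldsymbol\nu)$.*

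**(b)** *Let $\boldsymbol\lambda$ be unitary. For $\boldsymbol\nu$ near the unitary axis, (3) converges absolutely, and $Jf$, $\alpha_mT_m^-Jf$ and $\beta_mT_m^+Jf$ are holomorphic. Thus (a) holds at every unitary $\boldsymbol\nu$ with distinct $\nu_j$.*

**(c)** *Let $\mathbb F=\mathbb C$ and let $\boldsymbol\lambda$ be unitary. Then $J$ extends to an $H$-equivariant unitary operator from $L^2(N_{n+1})$ onto $L^2(N_n\times\Sigma_n,\ dU\,d\mu_n)$, with $\mu_n$ given by (1).*

The function $K_{\boldsymbol\nu}(ZU^{-1})$ is Neretin's kernel, for the signatures $q_m=\nu_m+m-\frac{n+1}2$ and $r_j=\lambda_j+j-\frac{n+2}2$. With this substitution, $F_{1,n+1}$ and $F_{n+1,n}$ are exactly his operators. So Theorem 1 proves his conjecture.

We read [N1, §5] with the corrections required by equivariance and unitarity. The second factor of the kernel is antiholomorphic, the kernel is integrated against the contragredient series, and the unitary axis is $\operatorname{Re}(q_j+q_j^\circ)=2j-n-1$.

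### 2.4. All irreducible unitary representations

Let $\Pi$ be an irreducible unitary representation of $G$ that is not a character. By [Sa, Ba], it stays irreducible on the mirabolic subgroup of matrices with last row $e_{n+1}$. Mackey theory then attaches to $\Pi$ an integer $1\le k\le n$ and an irreducible unitary representation $\tau$ of $G_r$, called the *adduced representation* [Sa], as follows.

Put $\mathsf A=\{k+1,\dots,n\}$ and $\mathsf B=\{1,\dots,k,n+1\}$, and place $G_r$ on the indices $\mathsf A$. Let $V$ be the unipotent group whose Lie algebra is spanned by the $E_{ai}$ with $a\in\mathsf A$, $i\in\mathsf B$, and the $E_{ij}$ with $i<j$ in $\mathsf B$. Then $\Pi$ is realized in $\tau$-valued functions $W$ on the mirabolic subgroup satisfying
$$W(gup)=|\det g|_{\mathbb F}^{k/2}\,\psi(u_{12}+\dots+u_{k-1,k}+u_{k,n+1})\,\tau(g)W(p)$$
for $g\in G_r$ and $u\in V$. The mirabolic subgroup acts by right translation. The norm is
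$$\|W\|^2=\int_{\mathbb F^{k\times r}}\int_{N_k\backslash G_k}\Bigl\|W\Bigl(y\begin{pmatrix}1&X\\0&1\end{pmatrix}\Bigr)\Bigr\|^2|\det y|_{\mathbb F}^r\,dy\,dX. \tag{4}$$
By Poulsen's theorem [Po], smooth vectors are smooth functions, and evaluation at $1$ is a continuous map $\Lambda:\Pi^\infty\to\tau^\infty$.

Let $C_d(t)$ be the Capelli polynomial. It has coefficients in the center of $U(\mathfrak{gl}_d)$, and we normalize it to act on $I(\boldsymbol\nu)$ by $\prod_i(t-\nu_i)$. Let $c_\Pi(t)$ and $c_\tau(t)$ be its scalar values on $\Pi^\infty$ and $\tau^\infty$.

Define an operator $\Gamma$ on $(\tau^\infty)^{\mathsf A}$ by
$$\Gamma_{ab}=\tau(E_{ba})+\tfrac{r-1}2\delta_{ab}.$$
The characteristic identity [Mo2, Ch. 7] says that $c_\tau(\Gamma)=0$. Hence $c_\tau(t)(t-\Gamma)^{-1}$ is a polynomial in $t$ and $\Gamma$. For $a\in\mathsf A$ put
$$Q_{am}=\sum_{b\in\mathsf A}\sum_{i=m}^k\bigl[(\nu_m-\Gamma)^{-1}\bigr]_{ab}\,R_{ib}\,Q_{im}. \tag{5}$$
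If $\tau^\infty$ is embedded in a principal series, these too are differential operators.

Finally, for $v\in\Pi^\infty$ and $U\in N^{(k)}$ put
$$\ell_{\boldsymbol\nu}(v)=\int_{B_k}\Lambda(\Pi(b)v)\prod_{i=1}^kb_{ii}^{-\boldsymbol\nu_i-i+(n+1)/2}\,db,\qquad \mathcal Jv(U,\boldsymbol\nu)=\ell_{\boldsymbol\nu}(\Pi(U)v). \tag{6}$$

**Theorem 2.** *Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $\Pi$ be as above.*

**(a)** *The quotient $p(t)=c_\Pi(t)/c_\tau(t+\frac12)$ is a polynomial. The integral (6) converges on an open set and extends meromorphically to all $\boldsymbol\nu$. Its poles lie on the hyperplanes $p(\nu_m+\frac12+j)=0$, $j\in\mathbb Z$.*

**(b)** *The map $\mathcal J$ extends to a unitary equivalence*
$$\Pi|_H\ \cong\ \int^\oplus_{\Sigma_k}\sigma_{\boldsymbol\nu}\times\tau\ d\mu_k(\boldsymbol\nu),$$
*where $\times$ denotes unitary induction from the lower parabolic subgroup.*

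**(c)** *For every $v\in\Pi^\infty$ we have $\mathcal JE_{i,n+1}v=F_{i,n+1}\mathcal Jv$ and $\mathcal JE_{n+1,i}v=F_{n+1,i}\mathcal Jv$, where in (2)*
$$\alpha_m=\kappa^{k+1-m},\qquad \beta_m=-\kappa^{m-k-1}\,p\bigl(\nu_m+\tfrac12\bigr).$$

In both theorems the remaining generators are immediate. The algebra $\mathfrak{gl}_n$ acts fiberwise in the induced representations, and $\sum_{i\le n+1}E_{ii}$ acts by a scalar.

Smooth vectors form a core for every one-parameter subgroup of a unitary representation. So, in Theorems 1(c) and 2, the operator representing each element of the real Lie algebra of $G$ is essentially skew-adjoint on the image of $\Pi^\infty$. We do not give an intrinsic description of that image.

**Example.** Stein's complementary series and the Speh representations have $k=1$; see [DF2]. Write $u_a=u_{1a}$, so that $u_1=1$, and put $\beta=-p(\nu+\frac12)/\kappa$. Then $F_{i,n+1}=\kappa u_iT^-$, and
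$$F_{n+1,a}=\beta\sum_{b\ge2}[(\nu-\Gamma)^{-1}]_{ab}\,\partial_{u_b}T^+\quad(a\ge2),\qquad F_{n+1,1}=\beta T^+-\sum_{a\ge2}u_aF_{n+1,a}.$$

## 3. Further known results used

**(A) Capelli identities** ([Mo2, §1.11 and Ch. 7]). On a right $\mathfrak{gl}_d$-module write $R_{ij}\ell=\ell E_{ij}$, so that
$$[R_{ij},R_{ab}]=\delta_{ib}R_{aj}-\delta_{ja}R_{ib}. \tag{7}$$
Split the indices into two sets of sizes $d_1$ and $d_2$. Suppose $R_{ai}\ell=0$ whenever $i$ is in the first set and $a$ is in the second. The Harish-Chandra homomorphism then gives
$$\ell\,C_d(t)=\ell\,C_{d_1}(t-d_2/2)\,C_{d_2}(t+d_1/2). \tag{8}$$
Put $\mathbf R=(R_{ij})_{i,j\le k}$ and $z=t-k/2$. The Gelfand–Retakh quasideterminant formula is the following identity of formal series of operators:
$$\frac{C_{k+1}(t)}{C_k(t+\frac12)}=z-R_{k+1,k+1}-\sum_{i,j\le k}R_{k+1,i}\,[(z-\mathbf R)^{-1}]_{ij}\,R_{j,k+1}. \tag{9}$$

**(B) Jacquet integrals** ([Wa, Theorem 15.4.1]). For $f\in I(\boldsymbol\nu)$, the integral $W_f(g)=\int_{N_d}f(ug)\overline{\psi(u)}\,du$ continues holomorphically to all $\boldsymbol\nu$, with locally uniform moderate growth. It spans the space of Whittaker functionals. For unitary $\boldsymbol\nu$, with our measures,
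$$\|W_f\|_{L^2(N_{d-1}\backslash G_{d-1})}=\|f\|_{L^2(N_d)}$$
(see [FLO, Appendix A]). We write $W'_f$ for the integral with $\psi$ in place of $\overline\psi$.

**(C) The Whittaker–Plancherel theorem** ([Wa, Ch. 15], [BP, §§2.13–2.14]). For $\boldsymbol\nu\in\Sigma_k$, the map $f'\mapsto W'_{f'}$ on $I(-\boldsymbol\nu)$ factors through the generic quotient $\sigma_{\boldsymbol\nu}^\vee$. Give $\sigma_{\boldsymbol\nu}$ the norm dual to $\|W'_{f'}\|_{L^2(N_{k-1}\backslash G_{k-1})}$. This is the norm used in Theorem 2; for unitary $\boldsymbol\nu$ it is the $L^2(N_k)$-norm, by (B).

For test functions $\varphi$ define
$$\langle\mathcal F\varphi(\boldsymbol\nu),f'\rangle=\int_{N_k\backslash G_k}\varphi\,W'_{f'} .$$
Then $\mathcal F$ extends to a unitary map of $L^2(N_k\backslash G_k,\psi)$ onto $\int^\oplus\sigma_{\boldsymbol\nu}\,d\mu_k$.

**(D) Open-orbit integrals** ([LLSS, §1]). There are matrices $z_d\in\mathrm{GL}(d,\mathbb Z)$ such that, over every local field, $(z_{n+1},z_n)$ represents the unique open $H$-orbit in $B_{n+1}\backslash G\times B_n\backslash H$. This orbit is free.

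For principal series vectors $f,f'$, the integral $\int_Hf(z_{n+1}h)f'(z_nh)\,dh$ converges absolutely for parameters near the unitary axis. It equals the value at $s=0$ of the continued integral
$$\int_{N_n\backslash H}W_f\,W'_{f'}\,|\det|_{\mathbb F}^s,$$
multiplied by a sign and a product of Tate factors $\gamma(\frac12,\omega,\psi)$. For unitary parameters the characters $\omega$ are unitary, so these factors have modulus one.

## 4. Raising and lowering operators

The operators in this section go back to Nagel and Moshinsky [NM], and part (c) below is a known relation in the Mickelsson–Zhelobenko algebra; see [Mo1]. We include a proof to fix signs and shifts.

Let $M$ be a right $\mathfrak{gl}_{k+1}$-module. Call $\ell\in M$ *primitive of parameter $\nu$* if
$$R_{ij}\ell=\delta_{ij}q_i\ell\quad(1\le j\le i\le k),\qquad q_i=\nu_i+i-\tfrac{k+1}2 .$$
Put $R_{0j}=R_{k+1,j}$, and allow chains to start at $0$ or to end at $k+1$. Define
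$$Z_m^-=D_{m,k+1}(\nu_m),\qquad Z_m^+=D_{0m}(\nu_m+1),$$
always using the parameter of the vector on which the operator acts.

**Lemma 3.** *Let $\ell$ be primitive, with distinct $\nu_1,\dots,\nu_k$.*

**(a)** *For $1\le a\le k$, we have $R_{a,k+1}\ell=\sum_mP_{am}Z_m^-\ell$ and $R_{k+1,a}\ell=\sum_mQ_{am}Z_m^+\ell$.*

**(b)** *The vector $Z_m^\pm\ell$ is primitive of parameter $\nu\pm e_m$. The assertion for $Z_m^-$ needs only the operators $R_{ij}$ with $1\le i\le k$.*

**(c)** $Z_m^+Z_m^-\ell=-\ell\,C_{k+1}(\nu_m-\frac12)$.

*Proof.* (a) By definition,
$$P_{am}Z_m^-=\sum_{I\ni m}\ \prod_{l\in I\setminus\{m,k+1\}}(\nu_m-\nu_l)^{-1}R_I,$$
where $I$ runs over chains from $a$ to $k+1$. Sum over $m$, using Lagrange's identity
$$\sum_{m\in S}\ \prod_{l\in S\setminus m}(\nu_m-\nu_l)^{-1}=0\qquad(|S|>1).$$
Only $I=\{a,k+1\}$ survives. This proves the first formula.

Let $R_I^{\rm op}$ be the product $R_I$ in reverse order. Induction on $|I|$ using (7) gives $R_I^{\rm op}=\sum R_{I'}$, summed over the subchains $I'\subset I$ with the same endpoints. Therefore
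$$D_{ab}(t+1)=\sum_I\prod_{l\in[a,b]\setminus I}(t-\nu_l)\,R_I^{\rm op}. \tag{10}$$
The same argument, applied to chains from $0$ to $a$, proves the second formula.

(b) Define subspaces $\mathcal N^\pm\subset M^k$ by the following equations, for $j\le i\le k$:
$$\mathcal N^-:\ R_{ij}w_l=\delta_{ij}q_iw_l-\delta_{jl}w_i,\qquad 
\mathcal N^+:\ R_{ij}w_l=\delta_{ij}q_iw_l+\delta_{il}w_j .$$
By (7), they contain $(R_{l,k+1}\ell)_l$ and $(R_{k+1,l}\ell)_l$ respectively. Again by (7), they are preserved by the respective operators
$$(\Omega^-w)_l=\sum_{s=1}^kR_{ls}w_s+\tfrac{k+1}2w_l,\qquad (\Omega^+w)_l=\sum_{s=1}^kR_{sl}w_s-\tfrac{k+1}2w_l .$$
On $\mathcal N^\pm$ these agree with the triangular operators
$$(\Omega^-w)_l=\nu_lw_l+\sum_{s>l}R_{ls}w_s,\qquad(\Omega^+w)_l=\nu_lw_l+\sum_{s<l}R_{sl}w_s. \tag{11}$$
Splitting off the leftmost factor of each chain, and using (10) for $Q$, gives
$$(\nu_m-\nu_l)P_{lm}=\sum_{s>l}R_{ls}P_{sm},\qquad(\nu_m-\nu_l)Q_{lm}=\sum_{s<l}R_{sl}Q_{sm}.$$
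Thus (a) is the decomposition into eigenvectors of (11), with eigenvalues $\nu_m$. Each eigencomponent is a polynomial in (11) applied to the original vector, so it lies in $\mathcal N^\pm$.

In $\mathcal N^-$, the $m$-th eigencomponent has $w_i=0$ for $i>m$. In $\mathcal N^+$, it has $w_j=0$ for $j<m$. The defining equations with $l=m$ now say that $w_m$ is primitive of the stated parameter. Finally, $w_m$ is $Z_m^\pm\ell$ times a nonzero scalar.

(c) Apply (9) to $\ell$. By the proof of (b), the sum in (9) becomes
$$\sum_m\bigl(t+\tfrac12-\nu_m\bigr)^{-1}\sum_aR_{0a}P_{am}Z_m^-\ell .$$
We also have
$$\sum_aR_{0a}P_{am}=\frac{D_{0m}(\nu_m)}{\prod_{l\ne m}(\nu_m-\nu_l)},\qquad \ell\,C_k(t+\tfrac12)=\prod_l(t+\tfrac12-\nu_l)\,\ell .$$
Compare residues at $t=\nu_m-\frac12$. The claim follows, since $D_{0m}(\nu_m)$ is $Z_m^+$ for the parameter $\nu-e_m$. ∎

**Reduction to functionals.** Linear maps $\ell$ defined on $\Pi^\infty$ form a right $\mathfrak{gl}_{n+1}$-module under composition. For $i\le k$ and $i<j\le n$, the function $U\mapsto(R_{ij}\ell)(\Pi(U)v)$ is the Zhelobenko operator $R_{ij}$ applied to $\ell(\Pi(U)v)$. So our two uses of $R_{ij}$ agree. Moreover,
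$$\mathrm{Ad}(U)E_{i,n+1}=\sum_au_{ai}E_{a,n+1},\qquad \mathrm{Ad}(U)E_{n+1,i}=\sum_a(U^{-1})_{ia}E_{n+1,a}.$$
Hence a transform $v\mapsto\ell_{\boldsymbol\nu}(\Pi(U)v)$ carries the generators to the operators (2) as soon as, for all $a\le n$,
$$R_{a,n+1}\ell_{\boldsymbol\nu}=\sum_m\alpha_mP_{am}\ell_{\boldsymbol\nu-\mathbf e_m},\qquad R_{n+1,a}\ell_{\boldsymbol\nu}=\sum_m\beta_mQ_{am}\ell_{\boldsymbol\nu+\mathbf e_m}. \tag{12}$$
By Lemma 3(a), the equations with $a\le k$ follow from
$$Z_m^-\ell_{\boldsymbol\nu}=\alpha_m\ell_{\boldsymbol\nu-\mathbf e_m},\qquad Z_m^+\ell_{\boldsymbol\nu}=\beta_m\ell_{\boldsymbol\nu+\mathbf e_m}. \tag{13}$$
These identities are meromorphic, so it suffices to prove them for generic parameters.

## 5. Proof of Theorem 2

We apply Lemma 3 to the copy of $\mathfrak{gl}_{k+1}$ on the indices $\mathsf B$, with $n+1$ in the role of $k+1$.

**Step 1: the polynomial $p$.** We have $R_{ai}\Lambda=0$ for $a\in\mathsf A$ and $i\in\mathsf B$. Also $\Lambda C_r(t)=c_\tau(t-k/2)\Lambda$. So (8) gives
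$$\Lambda\,C_{k+1}(t-r/2)=p(t)\Lambda. \tag{14}$$
Since $\Lambda\neq0$, $p$ is a polynomial.

**Step 2: convergence.** Put $W_v(y)=\Lambda(\Pi(y)v)$ for $y\in G_k$. Write $y=utc$, with $u\in N_k$, $t$ diagonal and $c$ unitary. Put $a_i=t_i/t_{i+1}$, where $t_{k+1}=1$, and $\|t\|=\max_i|t_i|^{\pm1}$.

Continuity of $\Lambda$ gives moderate growth of $W_v$. The $i$-th simple root vector of $\mathfrak{gl}_{k+1}$ multiplies $W_v(t)$ by $\kappa a_i$. Hence there is a constant $C$ such that, for every $L$,
$$\|W_v(utc)\|\le\|v\|_L\,\|t\|^C\prod_{i=1}^k(1+|a_i|)^{-L}, \tag{15}$$
where $\|\cdot\|_L$ is a continuous seminorm on $\Pi^\infty$. By $G_r$-equivariance, the same $C$ works for every seminorm of $\tau^\infty$. Since $\det t=\prod a_i^i$, the function $W_v|\det|_{\mathbb F}^s$ is integrable against any given function of moderate growth once $\operatorname{Re}s$ is large.

Write (6) as $\ell_{\boldsymbol\nu}(v)=\int_{N_k\backslash G_k}W_v\,\Theta_{\boldsymbol\nu}$, where
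$$\Theta_{\boldsymbol\nu}(ub)=\psi(u)^{-1}\prod_ib_{ii}^{-\boldsymbol\nu_i-i+(n+1)/2}$$
and $\Theta_{\boldsymbol\nu}=0$ off $N_kB_k$. Let $d_j$ be the principal minor of $y=ub$ on the indices $j,\dots,k$, with $d_{k+1}=1$. Then $b_{jj}=d_j/d_{j+1}$, and $u_{j-1,j}$ is a polynomial divided by $d_j$.

Define real numbers $x_j$ by $|z^{\boldsymbol\nu_j}|=|z|_{\mathbb F}^{x_j}$. For a large constant $A$, let $\mathcal C$ be the region
$$x_{j-1}-x_j>A\quad(2\le j\le k),\qquad -x_1>A(1+x_1-x_k).$$
On $\mathcal C$, the function $\Theta_{\boldsymbol\nu}$ vanishes to high order along $d_2\cdots d_k=0$, so it is of class $C^k$. Its right derivatives of order at most $k$ are
$$O\bigl(\|t\|^{C'(1+x_1-x_k)}\,|\det t|_{\mathbb F}^{-x_1}\bigr),$$
with $C'$ independent of $\boldsymbol\nu$. By (15), $\ell_{\boldsymbol\nu}:\Pi^\infty\to\tau^\infty$ is a holomorphic family of continuous maps on $\mathcal C$, and we may integrate by parts $k$ times.

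Let $\mathfrak q\subset\mathfrak{gl}_n$ be the lower parabolic subalgebra of type $(1,\dots,1,r)$. By (6), $\ell_{\boldsymbol\nu}$ is equivariant for the corresponding group. Infinitesimally, $\ell_{\boldsymbol\nu}Y=\varrho(Y)\ell_{\boldsymbol\nu}$ for $Y\in\mathfrak q$, where $\varrho$ vanishes on the nilradical and
$$\varrho(E_{ii})=\nu_i+i-\tfrac{n+1}2\quad(i\le k),\qquad\varrho(E_{ab})=\tau(E_{ab})+\tfrac k2\delta_{ab}\quad(a,b\in\mathsf A).$$
In particular, $\ell_{\boldsymbol\nu}$ is primitive of parameter $(\nu_i-r/2)_i$. This common shift does not change $P_{am}$, $Q_{am}$ or $Z_m^\pm$ in Lemma 3.

**Step 3: the recurrences (13).** For $i,j,a\le k$, the operators $R_{ij}$ and $R_{a,n+1}$ act on the kernel of the integral by
$$R_{ij}\Theta=-E_{ij}\Theta,\qquad R_{a,n+1}\Theta=\kappa\,y_{ka}\Theta,$$
where $E_{ij}$ is the right derivative. These operators satisfy (7).

The quotient $Z_m^-\Theta_{\boldsymbol\nu}/\Theta_{\boldsymbol\nu-\mathbf e_m}$ is a rational function of $y$. It is left $N_k$-invariant, and by Lemma 3(b) it is killed by the Lie algebra of $B_k$ acting on the right. Hence it is constant.

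We compute the constant on $N_k$. There $\Theta_{\boldsymbol\nu}=\psi^{-1}$, each simple root operator acts on $\psi^{-1}$ by $\kappa$, and the other positive root operators act by $0$. So only the full chain $m,m+1,\dots,k,n+1$ contributes, and the constant is $\kappa^{k+1-m}$. This is the first identity in (13).

The element $C_{k+1}$ commutes with $G_k$, so (14) also holds for $\ell_{\boldsymbol\nu}$. Lemma 3(c) gives
$$Z_m^+Z_m^-\ell_{\boldsymbol\nu+\mathbf e_m}=-p(\nu_m+\tfrac12)\,\ell_{\boldsymbol\nu+\mathbf e_m}.$$
This is the second identity in (13). Both hold whenever the parameters involved lie in $\mathcal C$.

**Step 4: continuation.** Let $\gamma\in\sum_m\mathbb Z\mathbf e_m$. Iterating (13) gives, for $\boldsymbol\nu$ deep inside $\mathcal C$,
$$\ell_{\boldsymbol\nu}=p_\gamma(\nu)^{-1}\,\ell_{\boldsymbol\nu+\gamma}\,Y_\gamma(\nu).$$
Here $Y_\gamma$ is a polynomial with values in $U(\mathfrak{gl}_{k+1})$, and $p_\gamma$ is a product of factors $p(\nu_m+\frac12+j)$ with $j\in\mathbb Z$.

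The right side is meromorphic on $\mathcal C-\gamma$. In each component of the parameter space, $\mathcal C$ is a tube over a translated open convex cone. So its translates cover that component, and the continuations agree on overlaps. This proves (a).

All identities obtained so far continue meromorphically. In particular, (12) holds for $a\le k$. For $a\in\mathsf A$, the element $E_{a,n+1}$ commutes with $G_k$ and $\Lambda E_{a,n+1}=0$. Thus $R_{a,n+1}\ell_{\boldsymbol\nu}=0$, which is the first identity of (12) for such $a$.

**Step 5: unitarity.** By (4), $\Pi|_H$ is unitarily induced from $L^2(N_k\backslash G_k,\psi)\otimes\tau$. Applying $\mathcal F\otimes1$ gives a unitary equivalence of the form (b). We must show that it agrees with $\mathcal J$ on smooth vectors.

Replace $v$ by its translates by the matrices $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ in (4), and pair with the vectors $\eta$ of an orthonormal basis of $\tau$. By Fubini's theorem, it suffices to treat a square-integrable function
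$$\varphi(y)=|\det y|_{\mathbb F}^{r/2}\,(W_v(y),\eta).$$
We must prove that $\mathcal F\varphi(\boldsymbol\nu)=\phi_{\boldsymbol\nu}$ for almost every $\boldsymbol\nu$, where $\phi_{\boldsymbol\nu}\in I(\boldsymbol\nu)$ is
$$\phi_{\boldsymbol\nu}(y)=|\det y|_{\mathbb F}^{r/2}\,\bigl(\ell_{\boldsymbol\nu}(\Pi(y)v),\eta\bigr).$$

Put $\varphi_s=\varphi\,|\det|_{\mathbb F}^s$, and let $f'\in I(-\boldsymbol\nu)$ be fixed on the maximal compact subgroup. If $\boldsymbol\nu-s\in\mathcal C$, then
$$\int_{N_k\backslash G_k}\varphi_s\,W'_{f'}=\bigl\langle\phi_{\boldsymbol\nu-s},\,f'|\det|_{\mathbb F}^s\bigr\rangle, \tag{16}$$
because both sides unfold to the absolutely convergent integral $\int_{G_k}\varphi_sf'$. By (B), (15) and analytic continuation, (16) holds for $\boldsymbol\nu$ in any bounded set once $\operatorname{Re}s$ is large. For such $s$, smooth cutoffs and dominated convergence identify the left side with $\langle\mathcal F\varphi_s(\boldsymbol\nu),f'\rangle$ almost everywhere.

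The function $\varphi_s$ lies in $L^2$ for $s=0$ and for all large real $s$. Therefore $s\mapsto\mathcal F\varphi_s$ is continuous on $\operatorname{Re}s\ge0$ and holomorphic on $\operatorname{Re}s>0$. Expand it as a power series in $(s-1)/(s+1)$. This gives a version that is holomorphic in $s$ for almost every $\boldsymbol\nu$.

For almost every $\boldsymbol\nu$, the pairing of this version with $f'$ equals the right side of (16) at all large rational $s$. It therefore equals it throughout the half-plane.

Now choose $s_j\downarrow0$ such that $\mathcal F\varphi_{s_j}\to\mathcal F\varphi$ almost everywhere. The polar hyperplanes in (a) meet $\Sigma_k$ in a null set. So the limit gives $\langle\mathcal F\varphi(\boldsymbol\nu),f'\rangle=\langle\phi_{\boldsymbol\nu},f'\rangle$ almost everywhere. Letting $f'$ run over a countable dense set proves (b).

**Step 6: the degenerate directions.** It remains to prove the second identity of (12) for $a\in\mathsf A$. The point is that $E_{n+1,a}$ has no component that changes $\tau$.

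First we show that
$$C_n(t)v\ \text{ is divisible by }c_\tau(t)\text{ in }\Pi^\infty[t],\quad\text{for every }v\in\Pi^\infty. \tag{17}$$
By (8),
$$\mathcal J(C_n(t)v)=c_\tau(t)\prod_{m\le k}(t-\nu_m)\,\mathcal Jv .$$
So $\mathcal J$ kills the remainder of $C_n(t)v$ modulo $c_\tau(t)$. Since $\mathcal J$ is injective by (b), this proves (17).

Fix a generic $\boldsymbol\nu$; in particular, the $\nu_m$ are distinct and $c_\tau(\nu_m)\ne0$. Let $\mathcal N$ be the space of $n$-tuples of linear maps $w_l:\Pi^\infty\to\tau^\infty$ such that
$$R_{ij}w_l=\varrho(E_{ij})w_l+\delta_{il}w_j\qquad(E_{ij}\in\mathfrak q). \tag{18}$$
As in Lemma 3, $\mathcal N$ contains $w^0=(R_{n+1,l}\ell_{\boldsymbol\nu})_l$ and is preserved by
$$(\Omega w)_l=\sum_{s=1}^nR_{sl}w_s-\tfrac{n+1}2w_l .$$
By (18), on $\mathcal N$ we have
$$(\Omega w)_l=\nu_lw_l+\sum_{s<l}R_{sl}w_s\quad(l\le k),\qquad(\Omega w)_a=\sum_{b\in\mathsf A}\Gamma_{ab}w_b+\sum_{s\le k}R_{sa}w_s\quad(a\in\mathsf A). \tag{19}$$

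Put $\xi=\prod_{m\le k}(\Omega-\nu_m)\,w^0\in\mathcal N$. We claim that $\xi=0$. Triangularity gives $\xi_l=0$ for $l\le k$. For $a\in\mathsf A$, (18) then gives $R_{ij}\xi_a=\varrho(E_{ij})\xi_a$ whenever $j\le k$ and $j\le i\le n$. So (8) applies:
$$\xi_a\,C_n(t)=\prod_{m\le k}(t-\nu_m)\ \xi_a\,C_r(t+k/2).$$
By (17), the left side is divisible by $c_\tau(t)$, which is coprime to $\prod(t-\nu_m)$. Both $C_r$ and $c_\tau$ are monic of degree $r$. Hence
$$\xi_a\,C_r(t+k/2)=c_\tau(t)\,\xi_a .$$
The coefficient of $t^{r-1}$ in this identity says that
$$\sum_{b\in\mathsf A}R_{bb}\xi_a=\sum_{b\in\mathsf A}\varrho(E_{bb})\xi_a .$$
By (18), the left side minus the right side equals $\xi_a$. So $\xi_a=0$, which proves the claim.

It follows that $w^0=\sum_{m\le k}w^{(m)}$ with $w^{(m)}\in\mathcal N$ and $\Omega w^{(m)}=\nu_mw^{(m)}$. For $l\le k$, the proof of Lemma 3 and (13) give
$$w^{(m)}_l=\beta_mQ_{lm}\ell_{\boldsymbol\nu+\mathbf e_m}.$$
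Solve the eigenvalue equation for the coordinates in $\mathsf A$, using (19). This gives the same formula for $l\in\mathsf A$, with $Q_{lm}$ as in (5). So (12) holds for all $a$, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 1

**Step 1: a base point.** Let $x\in G$ have rows $x_i=e_{n+1-i}+e_{n+1}$ for $i\le n$, and $x_{n+1}=e_{n+1}$. All $\Phi_j(x)$ and $\Psi_j(x)$ equal $\pm1$.

For lower triangular $X\in\mathfrak{gl}_n$ and $i\le n$,
$$x_iX=\sum_{j\le n+1-i}X_{n+1-i,j}\,(x_{n+1-j}-x_{n+1}).$$
So the strictly upper entries of $xXx^{-1}$ are the strictly lower entries of $X$ and the negatives of its row sums. Write $Y_+$ for the strictly upper part of a matrix $Y$. It follows that the linear map
$$\mathfrak{gl}_n\ni X\longmapsto\bigl((xXx^{-1})_+,\ X_+\bigr) \tag{20}$$
has determinant $\pm1$. In particular, $B_{n+1}xB_n$ is open in $G$.

**Step 2: the kernel identities.** First regard $K_\nu$ as a local holomorphic branch, with arbitrary complex $\lambda$ and $\nu$. The transposed action on kernels is $R_{ij}=-E_{ij}$, with $E_{ij}$ the right derivative. For $i\ne j$, this is the derivation that replaces the row $e_i$ by $e_j$ in each $\Phi$ and $\Psi$.

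Adding up exponents shows that $K_\nu$ is primitive of parameter $\nu$. It also shows that $K_\nu$ transforms on the left as a section of the series dual to $\Pi$. Hence $K_\nu C_{n+1}(t)=\prod_j(t-\lambda_j)K_\nu$.

By Lemma 3(b), the rational function $c_m^\pm=Z_m^\pm K_\nu/K_{\nu\pm e_m}$ is invariant under $B_{n+1}\times B_n$. So it is constant on $G$, by Step 1. It is a polynomial in $(\lambda,\nu)$, and Lemma 3(c) gives
$$c_m^-(\lambda,\nu)\,c_m^+(\lambda,\nu-e_m)=-\prod_{j=1}^{n+1}\bigl(\nu_m-\lambda_j-\tfrac12\bigr).$$

Every derivation occurring in $Z_m^-$ kills $\Phi_j$ and $\Psi_j$ for $j<m$, because the row to be replaced is absent. So $c_m^-$ does not depend on $\lambda_1,\dots,\lambda_m$.

Every derivation occurring in $Z_m^+$ kills $\Phi_j$ and $\Psi_j$ for $j\ge m$, because the row to be inserted is already present. So $c_m^+$ does not depend on $\lambda_{m+1},\dots,\lambda_{n+1}$.

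Unique factorization now gives $c_m^-=\varepsilon\alpha_m$ and $c_m^+=\varepsilon^{-1}\beta_m$ for a nonzero constant $\varepsilon$.

To find $\varepsilon$, choose the parameters so that $K_\nu=\Phi_m$. Then $K_{\nu-e_m}=\Psi_{m-1}$ and $\alpha_m=(n+1-m)!$. Also $\nu_m-\nu_l=l-m+1$ for $l>m$. Only the chain $\{m,n+1\}$ acts nontrivially on $\Phi_m$, so
$$Z_m^-\Phi_m=\prod_{l=m+1}^n(l-m+1)\,\Psi_{m-1}=(n+1-m)!\,\Psi_{m-1}.$$
Thus $\varepsilon=1$, and $K_\nu$ satisfies (13). For interlacing integral signatures, this recovers Neretin's theorem and extends it to all generators.

**Step 3: parts (a) and (b).** Put $\ell_{\boldsymbol\nu}(f)=\int_{N_{n+1}}fK_{\boldsymbol\nu}$, so that $Jf(U,\boldsymbol\nu)=\ell_{\boldsymbol\nu}(\Pi(U)f)$. This is the integral of a density on the compact flag manifold.

Off the zeros of the minors, $K_{\boldsymbol\nu}$ is locally a holomorphic branch times a factor killed by all $E_{ij}$. When the exponents of the minors other than $\Phi_0$ have large real parts, $K_{\boldsymbol\nu}$ is of class $C^n$ on $G$. Step 2 and integration by parts then give (13) for $\ell_{\boldsymbol\nu}$. Meromorphic continuation and the reduction in §4 prove (a).

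Let $f'\in I(-\boldsymbol\nu)$. The density $f(g)K_{\boldsymbol\nu}(gh^{-1})f'(h)$ may be integrated over the free open orbit of $(x,1)$, whose complement is null. The Jacobian of the orbit map at the identity is the determinant of (20). So
$$\langle Jf(\cdot,\boldsymbol\nu),f'\rangle=\pm\int_Hf(xh)f'(h)\,dh .$$

Next we compare $x$ with the base point in (D). The values of $\Phi_j$ and $\Psi_j$ at $z_{n+1}z_n^{-1}$ are integers. They are nonzero over every local field, since a nonzero relative invariant cannot vanish on an open orbit. Local fields of every positive characteristic exist, so no prime divides these integers. Hence they equal $\pm1$.

Write $z_{n+1}z_n^{-1}=bxb'$ with $b\in B_{n+1}$ and $b'\in B_n$. The weights of the $2n+1$ minors form a basis of the character lattice of $B_{n+1}\times B_n$. So the diagonal entries of $b$ and $b'$ are $\pm1$, and
$$\langle Jf(\cdot,\boldsymbol\nu),f'\rangle=\pm\int_Hf(z_{n+1}h)f'(z_nh)\,dh. \tag{21}$$

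The same change of variables applies to absolute values. By (D), $K_{\boldsymbol\nu}$ is therefore locally integrable for $(\boldsymbol\lambda,\boldsymbol\nu)$ near the unitary axis. By Hölder's inequality, the domain of absolute convergence is convex in each component. So the convergent integral is holomorphic there and agrees with the meromorphic continuation. The left sides of (13) are then holomorphic there too. This proves (b).

**Step 4: part (c).** By (B), $f\mapsto W_f$ is an isometry of $\Pi$ into $L^2(N_n\backslash H,\psi)$, equivariant for the mirabolic subgroup. It is onto, because the target is irreducible under that subgroup. Thus Theorem 2 applies with $k=n$ and $\Lambda(f)=W_f(1)$.

By (16), for almost every unitary $\boldsymbol\nu$, the pairing $\langle\mathcal Jf(\cdot,\boldsymbol\nu),f'\rangle$ is the continued Rankin–Selberg integral at $s=0$. Now (21) and (D) give
$$Jf(\cdot,\boldsymbol\nu)=\theta(\boldsymbol\nu)\,\mathcal Jf(\cdot,\boldsymbol\nu),\qquad|\theta(\boldsymbol\nu)|=1,$$
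with $\theta$ independent of $f$. Theorem 2(b) and formula (1) prove (c). ∎
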